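# Spin-momentum correlation in localized relativistic single-particle quantum states

Claude

*Autonomous unpublished manuscript*

## Abstract

We study when a moving observer must find the spin and the momentum of a massive particle entangled. The state may be mixed, the spin $j\ge\frac12$ is arbitrary, and so is the boost. Suppose that in one inertial frame the position probability vanishes on some open set, or that $\langle e^{2\kappa|x|}\rangle$ is finite for some $\kappa>mc/\hbar$. We prove that in every frame moving relative to this one the state is distillable and has Schmidt number at least $\lfloor j+\frac32\rfloor$. This includes unpolarized thermal Gaussian packets at any temperature. Both constants are optimal. Below the Compton threshold we construct states that are separable in all frames, and we show that such states must have infinite rank. We also extend the known decrease of concurrence for two-momentum Bell-diagonal states to all Lorentz transformations.

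## 1 Introduction

Entanglement underlies much of quantum information processing, and the first question about a mixed state is whether it is entangled at all. For a relativistic particle the answer can depend on the observer, because a boost rotates the spin through an angle that depends on the momentum.

Peres, Scudo and Terno [1] showed that the spin entropy of a single particle is not Lorentz invariant. Gingrich and Adami [2] found that a boost transfers entanglement between the spins and the momenta of two particles. Li and Du [3] proved that every normalizable pure product of spin and momentum becomes entangled under every boost. Their theorem is the closest earlier result to ours. Its proof uses the purity of the reduced spin state, which does not decide entanglement when the total state is mixed. Lamata, Martin-Delgado and Solano [4] showed that distillability of two spins depends on the frame. Palge and Dunningham [5] and Ondra and Hiesmayr [6] studied how the entanglement of pure single-particle states varies with the boost. Churilov [7] recently analysed the spin channels that a fixed boost induces on product preparations.

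Mixed-state entanglement between spin and momentum was treated by Jafarizadeh and Mahdian [8]. They took spin $\frac12$, two sharp momenta perpendicular to the boost, and Bell-diagonal states, and proved that the concurrence does not increase. In that model a separable state remains separable.

Here we remove all of these restrictions, and find that localized wave packets behave in the opposite way. A state localized in one frame is entangled, and indeed distillable, in **every** frame moving relative to it, however mixed it is (Theorems 1 and 2). The required decay rate is set exactly by the Compton wavelength (Theorems 3 and 5). Without localization, a state of finite rank is still entangled in all but finitely many frames (Theorem 6). To our knowledge these results are new. The main tool is the anti-locality of $\sqrt{m^2-\nabla^2}$, due to Segal and Goodman [9]. Exponential tails play a related role in Hegerfeldt's theorem on acausal spreading [10].

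Section 2 describes boosted and localized states. Section 3 proves that localized states are entangled and shows that the constants are optimal. Section 4 regards the boost as a control gate and studies the states that it cannot entangle. Section 5 concludes, and three appendices contain the auxiliary proofs.

## 2 Single-particle relativistic quantum states

We put $\hbar=c=1$. A particle of mass $m>0$ and spin $j\ge\frac12$ has the Hilbert space $L^2(\mathbb R^3,d^3p)\otimes\mathbb C^d$, with $d=2j+1$. As in [1–3, 8], spin means canonical (Wigner) spin. Position means the Newton–Wigner position [11], so the position wave function $\check\psi$ is the inverse Fourier transform of $\psi$. We write
$$E=\sqrt{m^2+p^2},\qquad a_p=\frac{p}{E+m},\qquad \hat v=\sigma\cdot v .$$
For a $2\times2$ matrix $M$, let $D(M)$ be the restriction of $M^{\otimes 2j}$ to symmetric tensors. On $SU(2)$ this is the spin-$j$ representation, with generators $J_1,J_2,J_3$.

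### 2.1 Boosted states of a spin-$j$ particle

Label a boost of rapidity $\alpha$ and direction $e$ by $b=e\tanh(\alpha/2)$. Its speed is $\beta=2|b|/(1+b^2)$. In the spinor representation this boost is proportional to $1+\hat b$, and the standard boost to momentum $p$ is proportional to $1+\hat a_p$. The identity $(1+\hat b)(1+\hat a_p)=(1+\hat a_{p'})(1+\hat b\hat a_p)$ gives the new momentum $p'$ and the Wigner rotation:
$$\hat a_{p'}=(\hat a_p+\hat b)(1+\hat b\hat a_p)^{-1},\qquad W_b(p)=\frac{1+\hat b\hat a_p}{\sqrt{\det(1+\hat b\hat a_p)}} .\tag{2.1}$$

Rotations, space-time translations and the relabelling $p\to p'$ act as products of a momentum unitary and a spin unitary. Hence the entanglement in the moving frame is that of
$$\rho_b=V_b\rho V_b^\dagger,\qquad (V_b\psi)(p)=D(W_b(p))\psi(p).\tag{2.2}$$
We label frames by $b$. The operator $V_b$ is also defined for $|b|=1$, which is the limit $\beta\to1$.

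Now introduce the two matrices
$$w_\pm=m\pm E+\hat b\hat p=m\pm E+b\cdot p+i\sigma\cdot(b\times p).$$
The first is a positive multiple of $W_b(p)$, and
$$\det w_+=(E+m)\left[(1+b^2)E+(1-b^2)m+2b\cdot p\right]>0 .\tag{2.3}$$
Since $D$ is polynomial and $E^2=m^2+p^2$, there are matrices $A,B$, polynomial in $p$, with
$$D(w_\pm)=A(p)\pm E\,B(p).\tag{2.4}$$

For $b\times p\neq0$ put $\nu(p)=b\times p/|b\times p|$. Then $w_\pm=r_\pm e^{i\varphi_\pm\sigma\cdot\nu}$, where $r_\pm e^{i\varphi_\pm}=m\pm E+b\cdot p+i|b\times p|$. Therefore $D(w_-)$ is a positive multiple of $G(p)D(w_+)$, where $\theta=2(\varphi_--\varphi_+)$ and
$$G(p)=e^{i\theta\,\nu\cdot J},\qquad \cot\frac\theta2=\frac{2m\,b\cdot p-(1-b^2)p^2}{2E\,|b\times p|}.\tag{2.5}$$
For $0<|b|\le1$, the angle $\theta(p)$ is real analytic and nonconstant on the connected set $b\times p\ne0$. So $G(p)$ has $d$ distinct eigenvalues for almost every $p$.

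### 2.2 Localized states

We call a density operator $\rho$ *localized* if it satisfies at least one of the following conditions.

- **(L1)** $\operatorname{Tr}(\rho\,e^{2\kappa|x|})<\infty$ for some $\kappa>m$.
- **(L2)** The probability of finding the particle in some nonempty open set $O$ is zero.

Every state with a Gaussian position distribution satisfies (L1). Every state confined to a box, or excluded from a small ball, satisfies (L2). The condition need only hold at one instant, because free evolution acts on the momentum alone.

Write $\rho=\sum_n|\psi_n\rangle\langle\psi_n|$, and let $T(p)$ be the matrix with columns $\psi_n(p)$. Then $\int\|T(p)\|_{HS}^2\,d^3p=1$, and $\rho_b$ has the kernel
$$\rho_b(p,q)=X(p)X(q)^\dagger,\qquad X(p)=D(W_b(p))T(p).$$
Let $\mathcal M$ be the Hilbert–Schmidt closure of the space of matrices $\int f(p)X(p)\,d^3p$, with $f\in L^2$.

**Lemma 1.** *If $\rho$ is localized and $0<|b|\le1$, then $X(p)\in\mathcal M$ and $G(p)X(p)\in\mathcal M$ for almost every $p$.*

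*Proof.* Let $y$ be orthogonal to $\mathcal M$. Then $\operatorname{tr}[y^\dagger X(p)]=0$ almost everywhere. By (2.4), this says
$$F+EH=0,\qquad F=\operatorname{tr}[y^\dagger AT],\quad H=\operatorname{tr}[y^\dagger BT].$$
Both $F$ and $H$ are finite sums of polynomials times square-summable combinations of components of the $\psi_n$. These combinations inherit (L1) or (L2); for (L1) this follows from the Cauchy–Schwarz inequality. Appendix A then gives $F=H=0$.

Hence $F-EH=0$, that is, $\operatorname{tr}[y^\dagger G(p)X(p)]=0$ almost everywhere. Let $y$ run through a countable basis of $\mathcal M^\perp$. ∎

## 3 Spin-momentum correlation

We use two standard notions. The *Schmidt number* of a state [12] is the least $k$ such that it lies in the closed convex hull of the pure states of Schmidt rank at most $k$. Separable states have Schmidt number one.

A state is *one-copy distillable* if its partial transpose $\rho^\Gamma$ has negative expectation in some vector of Schmidt rank two. Local projections then produce an entangled two-qubit state, and every such state is distillable [13].

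### 3.1 Correlation of pure states and the Schmidt number

**Theorem 1.** *If $\rho$ is localized and $0<|b|\le1$, the Schmidt number of $\rho_b$ is at least $\lfloor j+\frac32\rfloor$. For each such $b$, equality is attained by a pure state confined to any prescribed ball.*

*Proof.* First let $\rho$ be pure. Then $\mathcal M\subset\mathbb C^d$ is the support of the reduced spin matrix, so its dimension is the Schmidt rank. By Lemma 1, $G(p)\mathcal M\cap\mathcal M\neq\{0\}$ at almost every $p$ with $\psi(p)\neq0$. Appendix B shows that this is impossible if $\dim\mathcal M\le d/2$. Thus
$$\dim\mathcal M\ge\lfloor d/2\rfloor+1=\lfloor j+\tfrac32\rfloor .$$

Now let $\rho_b$ be mixed, with Schmidt number $k$. The closed convex hull of a closed set of states consists of the barycentres of probability measures on that set [14]. Hence $\rho=\int|\psi\rangle\langle\psi|\,d\mu(\psi)$, where each $V_b\psi$ has Schmidt rank at most $k$. By Tonelli's theorem, almost every $\psi$ is localized, and the bound follows.

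For equality, choose $Y\subset\mathbb C^d$ of dimension $k=\lfloor d/2\rfloor+1$. The conditions $A(p)P(p)\in Y$ and $B(p)P(p)\in Y$ are $2(d-k)<d$ homogeneous linear equations with polynomial coefficients. They therefore have a nonzero polynomial solution $P$. Take $\psi=hP$, where $\check h\ne0$ is smooth and supported in the given ball. Then $\check\psi$ is supported in that ball, and $V_b\psi$ takes its values in $Y$ by (2.4). ∎

### 3.2 Distillable entanglement of mixed states

Theorem 1 leaves room for bound entanglement, which we now exclude. We test the partial transpose near a product vector in the kernel of the state, a device familiar from the finite-dimensional theory [15]. Lemma 1 supplies the product vectors, in a limiting sense.

**Theorem 2.** *If $\rho$ is localized and $0<|b|\le1$, then $\rho_b$ is one-copy distillable.*

*Proof.* Suppose it is not. Take $v=\bar f_1\otimes\bar e_1+\bar f_2\otimes\bar e_2$ and put $X_i=\int f_iX\,d^3p$. Transposing the spin gives
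$$\langle v|\rho_b^\Gamma|v\rangle=\|X_1^\dagger e_1\|^2+2\operatorname{Re}\big(e_2^\dagger X_1X_2^\dagger e_1\big)+\|X_2^\dagger e_2\|^2\ \ge0 .\tag{3.1}$$
By continuity, the inequality holds for all $X_1,X_2\in\mathcal M$.

Call $p$ *good* if the conclusion of Lemma 1 holds there and $G(p)$ has distinct eigenvalues. Almost every $p$ is good. For good $p$, let $G(p)e=\lambda e$ and choose
$$e_1=e,\qquad X_1=t\,(G(p)-\lambda)X(p)\in\mathcal M,\qquad t\in\mathbb C .$$
Since $G(p)$ is unitary, $X_1^\dagger e=0$. The right side of (3.1) is then real-affine in $t$, so it can be nonnegative for all $t$ only if the cross term vanishes. As $e_2$ and $X_2$ are arbitrary,
$$(G(p)-\lambda)\,X(p)Z^\dagger e=0\qquad\text{for all }Z\in\mathcal M .$$
Thus $X(p)Z^\dagger$ preserves each eigenline of $G(p)$. These are the eigenlines of $\nu(p)\cdot J$, so
$$[\,X(p)Z^\dagger,\ \nu(p)\cdot J\,]=0\qquad\text{for all }Z\in\mathcal M .\tag{3.2}$$

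Let $p,q$ be good, with $\nu(p)$ not parallel to $\nu(q)$. Almost every pair is of this kind. Taking $Z=X(q)$ shows that $\rho_b(p,q)$ commutes with $\nu(p)\cdot J$. Exchanging $p$ and $q$ and taking adjoints shows that it commutes with $\nu(q)\cdot J$. These two operators generate the spin algebra, so Schur's lemma gives $\rho_b(p,q)=z\,\mathbb 1$ for a scalar $z$.

Next take $Z=G(q)X(q)$ in (3.2). Then $zG(q)^\dagger$ commutes with $\nu(p)\cdot J$. But $\nu(q)\cdot J$ is a polynomial in $G(q)^\dagger$, and it does not commute with $\nu(p)\cdot J$. Hence $z=0$.

The kernel of $\rho_b$ therefore vanishes almost everywhere, contradicting $\operatorname{Tr}\rho_b=1$. ∎

So a localized state can be separable only for observers at rest in the frame where it is localized. For example, a completely unpolarized particle released from a harmonic trap is distillable for every moving observer, at every finite temperature.

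The entanglement also survives the limit $\beta\to1$.

**Corollary.** *Let $\mathcal K$ be a trace-norm compact set of localized states, and let $\beta_0>0$. There is $\varepsilon>0$ such that $\rho_b^\Gamma$ has an eigenvalue at most $-\varepsilon$ for every $\rho\in\mathcal K$ and every boost with $\beta\geq\beta_0$.*

*Proof.* The operator $V_b$ is strongly continuous on $|b|\le1$, and partial transposition preserves the Hilbert–Schmidt norm. So the bottom of the spectrum of the compact operator $\rho_b^\Gamma$ is continuous in $(b,\rho)$. By Theorem 2 it is negative on the compact set $\{\beta_0\le\beta\le1\}\times\mathcal K$. ∎

By Rellich's compactness theorem, $\mathcal K$ may be the set of all states confined to a fixed ball with mean energy at most a fixed value.

### 3.3 The Compton threshold

The strict inequality in (L1) cannot be relaxed.

**Theorem 3.** *For every $b$ there is a pure state with $\operatorname{Tr}(\rho\,e^{2m|x|})<\infty$ such that $\rho_b$ is a product state.*

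*Proof.* Let $\tilde w=m+E+\hat p\hat b$, the adjugate of $w_+$. For a nonzero spin vector $\chi$, put
$$\psi(p)=E^2e^{-p^2}D(\tilde w)\chi ,\tag{3.3}$$
up to normalization. Then $V_b\psi=E^2e^{-p^2}(\det w_+)^j\chi$ is a product. The exponential moment is finite by Appendix C. ∎

## 4 States that the Lorentz control gate cannot entangle

As observed in [8], the boost (2.2) is a control gate, with the momentum as control and the spin as target. We now ask which states it leaves separable for all $b$.

### 4.1 Two sharp momenta

Let $j=\frac12$, and let $\rho=\sum_iP_i|\psi_i\rangle\langle\psi_i|$ be diagonal in the Bell basis
$$\psi_{1,2}=\frac{|p_1,n\rangle\pm|p_2,-n\rangle}{\sqrt2},\qquad \psi_{3,4}=\frac{|p_2,n\rangle\pm|p_1,-n\rangle}{\sqrt2}.$$
Its concurrence [16] is $C(\rho)=\max\{0,\,2\max_iP_i-1\}$. Let $\rho'$ be the state after a Lorentz transformation $\Lambda$, and let $R=W(\Lambda,p_1)^{-1}W(\Lambda,p_2)$ be the relative Wigner rotation.

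**Theorem 4.** *For arbitrary $p_1\neq p_2$, $n$ and $\Lambda$,*
$$C(\rho')\le|\langle n|R|n\rangle|\;C(\rho),\tag{4.1}$$
*with equality for the pure Bell states.*

*Proof.* Up to local unitaries, the gate applies $R$ when the momentum is $p_2$ and does nothing otherwise. Consider an equal mixture of two Bell states. Either it is block diagonal in momentum, or it has the block form
$$\frac14\begin{pmatrix}1&U\\U^\dagger&1\end{pmatrix},\qquad U\text{ unitary}.$$
The gate preserves each form. Both are separable; for the second, diagonalize $U$.

If every $P_i\le\frac12$, then $\rho$ is a convex combination of these mixtures, so $\rho'$ is separable. Otherwise, say $P_1>\frac12$. Then
$$\rho=(2P_1-1)|\psi_1\rangle\langle\psi_1|+\sum_{i>1}P_i\big(|\psi_1\rangle\langle\psi_1|+|\psi_i\rangle\langle\psi_i|\big).$$
Each transformed Bell state has concurrence $|\langle n|R|n\rangle|$. Convexity of $C$ gives (4.1). ∎

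In the geometry of [8], the factor in (4.1) reduces to the expression $\sqrt{1-\cos^2\varphi\,\sin^2(\omega/2)}$ found there. Theorem 4 shows that separable Bell-diagonal states stay separable for all observers. By Theorem 2, no localized wave packet shares this property.

### 4.2 Wave packets separable in every frame

Some normalizable states do have it. Define
$$K(p,q)=\big[(1-a_p^2)(1-a_q^2)\big]^{j+1}\,\frac{D(1-\hat a_p\hat a_q)}{\det(1-\hat a_p\hat a_q)^{2j+1}},\qquad K(p,p)=\mathbb 1 .\tag{4.2}$$
Kernels of this type and their Gaussian integral representations are standard in the theory of holomorphic representations [17]. We use them here to produce separable decompositions.

**Theorem 5.** *For every unit vector $\phi\in L^2(\mathbb R^3)$, the kernel*
$$\rho(p,q)=d^{-1}\phi(p)\overline{\phi(q)}\,K(p,q)$$
*defines a state with momentum distribution $|\phi|^2$ that is separable in every inertial frame. If $\phi(p)\propto e^{-p^2}$, then $\operatorname{Tr}(\rho\,e^{2\kappa|x|})<\infty$ for every $\kappa<m$.*

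*Proof.* Let $d\gamma(\xi)=\pi^{-2}e^{-|\xi|^2}d^4\xi$ on $\mathbb C^2$. For $\xi,\eta\in\mathbb C^2$ put
$$g_{\xi\eta}(p)=(1-a_p^2)^{j+1}\exp(\xi^\dagger\hat a_p\eta).$$
We claim that
$$K(p,q)=\frac1{(2j)!}\iint g_{\xi\eta}(p)\overline{g_{\xi\eta}(q)}\;|\eta^{\otimes2j}\rangle\langle\eta^{\otimes2j}|\;d\gamma(\xi)\,d\gamma(\eta).\tag{4.3}$$
The integral converges absolutely because $|a_p|,|a_q|<1$. Integration over $\xi$ turns the two exponentials into $\exp(\eta^\dagger\hat a_q\hat a_p\eta)$. With $M=1-\hat a_q\hat a_p$, Wick's formula for the $\eta$ integral gives $(2j)!\,D(M^{-1})/\det M$. Since $M^{-1}=(1-\hat a_p\hat a_q)/\det M$, this proves (4.3). Thus $\rho$ is a mixture of product vectors, and its trace is one because $K(p,p)=\mathbb 1$.

Next we show that $K$ is Lorentz invariant. Direct multiplication gives
$$(1+\hat a_p\hat b)(1+\hat b\hat a_q)-(\hat a_p+\hat b)(\hat a_q+\hat b)=(1-b^2)(1-\hat a_p\hat a_q).$$
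Use (2.1) for $\hat a_{q'}$ and its adjoint for $\hat a_{p'}$. With $s_p^2=(1-b^2)/\det(1+\hat b\hat a_p)$, we obtain
$$1-\hat a_{p'}\hat a_{q'}=s_ps_q\,W_b(p)(1-\hat a_p\hat a_q)W_b(q)^\dagger .$$
In particular, $1-a_{p'}^2=s_p^2(1-a_p^2)$. The total power of $s_ps_q$ in (4.2) is $2(j+1)+2j-2(2j+1)=0$. Hence
$$D(W_b(p))\,K(p,q)\,D(W_b(q))^\dagger=K(p',q').$$

It follows from (4.3) that $\rho_b$ is a mixture of the product vectors $\phi(p)g_{\xi\eta}(p')\otimes\eta^{\otimes2j}$. The exponential moments are estimated in Appendix C. ∎

So the theorem of Li and Du does not extend to all normalizable mixed states. Together, Theorems 2 and 5 show that $m$ is exactly the supremum of the exponents $\kappa$ compatible with separability in all frames.

### 4.3 States of finite rank

The states of Theorem 5 necessarily have infinite rank. The next result assumes no localization.

**Theorem 6.** *A state of finite rank on $L^2(\mathbb R^3)\otimes\mathbb C^d$ is separable in at most finitely many frames.*

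*Proof.* Choose $T$ with $r$ linearly independent columns. Let $\mathcal B$ be the set of $b$, with $|b|<1$, for which $\rho_b$ is separable. For $b\in\mathcal B$, product vectors span the range of $\rho_b$. So there are a basis $c_1,\dots,c_r$ of $\mathbb C^r$ and nonzero spin vectors $\chi_i$, all depending on $b$, such that
$$D(w_+)\,T(p)\,c_i\in\mathbb C\chi_i\quad\text{almost everywhere}.\tag{4.4}$$

*Case 1: $T(p)$ has rank at most one almost everywhere.* Suppose $\mathcal B$ has two points. After a Lorentz transformation, they are $0$ and some $b\ne0$. Then (4.4) gives nonzero $\chi,\chi'$ with $D(W_b(p))\chi\in\mathbb C\chi'$ on a set of positive measure, and hence for all $p$ by analyticity. Setting $p=0$ gives $\chi'\parallel\chi$. Small values of $p$ then show that $\chi$ is an eigenvector of $\nu\cdot J$ for every $\nu\perp b$. This contradicts irreducibility.

*Case 2: $T(p)$ has rank at least two on a set of positive measure.* Let $\mathcal R$ be the ring of polynomials on the complex mass shell $E^2=m^2+p^2$. It has no zero divisors, and its nonzero elements are nonzero at almost every physical momentum.

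The conditions (4.4), for all $b\in\mathcal B$, are homogeneous linear equations for $T$ with coefficients in $\mathcal R$. Over the field of fractions they are equivalent to a finite subsystem. Their solution space has a basis $T_1,\dots,T_s$ with entries in $\mathcal R$. At almost every $p$, the $T_l(p)$ span the numerical solutions of the subsystem, so $T(p)$ lies in their span. Consequently some constant linear combination $S$ of the $T_l$ has a nonzero $2\times2$ minor $\Delta\in\mathcal R$.

Fix $b\in\mathcal B\setminus\{0\}$. Let $\Sigma_b$ be the surface in the complex shell where the bracket in (2.3) vanishes. In boosted variables it is the irreducible cone $E'=-m$, $p'^2=0$, whose vertex determines $b$. Since $S$ solves (4.4),
$$Sc_i\wedge D(\tilde w)\chi_i=0\quad\text{identically},$$
where $\tilde w$ is the adjugate of $w_+$. On $\Sigma_b$, the matrix $D(\tilde w)$ has rank at most one.

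Moreover, $D(\tilde w)\chi_i$ does not vanish identically on $\Sigma_b$. To see this, take $b$ along the third axis and a point of $\Sigma_b$ with $p_1^2+p_2^2\ne0$. There $\tilde w=uv^\dagger$ has four nonzero entries. Rotating $p$ about $b$ moves $v$ through infinitely many directions, whereas $D(\tilde w)\chi_i=u^{\otimes2j}\langle v^{\otimes2j}|\chi_i\rangle$ vanishes for at most $2j$ of them.

Thus, on a dense subset of $\Sigma_b$, all the $Sc_i$ lie in the one-dimensional range of $D(\tilde w)$. Therefore $\Delta$ vanishes on $\Sigma_b$. The zero set of $\Delta$ has finitely many irreducible components, so $\mathcal B$ is finite. ∎

## 5 Conclusions

We have shown that localization forces spin-momentum entanglement for every moving observer, for any spin and any degree of mixing. The entanglement is distillable, persists as $\beta\to1$, and has Schmidt number at least $\lfloor j+\frac32\rfloor$, which is optimal. These conclusions hold whenever $\langle e^{2\kappa|x|}\rangle$ is finite for some $\kappa>mc/\hbar$, and they can fail at $\kappa=mc/\hbar$. Below this threshold there are states, necessarily of infinite rank, that are separable in all frames.

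The results refer to canonical spin; another definition of spin gives another tensor product. We have not found an explicit value for $\varepsilon$ in the Corollary. We have also not decided whether a state separable in *all* frames can have a finite moment at exactly $\kappa=mc/\hbar$.

## APPENDIX A

**Anti-locality of the energy**

Let $F,H$ be finite sums of polynomials times functions $f\in L^2$. Assume either that every $e^{\kappa|x|}\check f$ is in $L^2$, with $\kappa>m$, or that every $\check f$ vanishes on the same nonempty open set $O$. We prove that $F+EH=0$ implies $F=H=0$.

In the first case, $F$ and $H$ are holomorphic for $|\operatorname{Im}p|<\kappa$. Fix real $p_2,p_3$ such that $\mu^2=m^2+p_2^2+p_3^2<\kappa^2$. As functions of $z=p_1$ in the strip $|\operatorname{Im}z|<\kappa$, they satisfy
$$F^2=(z^2+\mu^2)H^2 .$$
Unless $H$ vanishes identically in $z$, the two sides have orders of different parity at $z=i\mu$. Hence $H$ vanishes on an open subset of $\mathbb R^3$, and so everywhere.

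The second case is the anti-locality theorem of [9]; we recall a short proof. Multiply $F$ and $H$ by $h$, where $\check h\neq0$ is smooth and has sufficiently small support near the origin. The function $h$ is rapidly decreasing and nonzero almost everywhere. Then
$$u(t,x)=\int e^{ip\cdot x-iEt}\,h(p)H(p)\,d^3p$$
is a smooth solution of the Klein–Gordon equation. Because $EH=-F$, both of its Cauchy data vanish on a ball in $O$. Finite propagation speed gives $u=0$ on a smaller ball for small $|t|$.

For fixed $x$, the function $u$ is holomorphic in $\operatorname{Im}t<0$ and continuous up to the real axis. It therefore vanishes for all such $t$ when $x$ is in the smaller ball. Finally, $u(-i,x)$ is real analytic in $x$, because of the factor $e^{-E}$. So it vanishes everywhere, and $H=0$.

## APPENDIX B

**Subspaces under the rotations $G(p)$**

Let $0<|b|\le1$, and let $Y\subset\mathbb C^d$ have dimension $k$, with $1\le k\le d/2$. We prove that $G(p)Y\cap Y=\{0\}$ for almost every $p$.

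Take $b$ along the third axis, so that
$$G=e^{-i\vartheta J_3}e^{i\theta J_1}e^{i\vartheta J_3},$$
where $\vartheta$ is the azimuth of $\nu$. The condition $GY\cap Y\ne\{0\}$ says that all $2k\times2k$ minors formed from bases of $Y$ and $GY$ vanish. Suppose it holds on a set of positive measure. By analyticity it then holds for all $p$ with $b\times p\neq0$.

Rotating $p$ about $b$ changes $\vartheta$ and fixes $\theta$, and $\theta$ is nonconstant. So the pairs $(\theta,\vartheta)$ cover an open set. The minors are entire in $(\theta,\vartheta)$, and hence vanish for all complex values. Choosing $i\theta=1$ and $i\vartheta=t$ gives
$$e^{J_1}Y_t\cap Y_t\neq\{0\},\qquad Y_t=e^{tJ_3}Y,\quad t\in\mathbb R .$$

Choose a basis of $Y$ with distinct highest weights. As $t\to\infty$, $Y_t$ converges to the span $Y_\infty$ of the corresponding eigenvectors of $J_3$, indexed by a set $I$ of size $k$. The intersection condition is closed, so it holds for $Y_\infty$. Choose an index set $I'$ of size $k$ disjoint from $I$. The minor of $e^{J_1}$ with rows $I'$ and columns $I$ must then vanish.

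But all minors of $e^{J_1}$ are positive, by a standard total positivity argument [18]. Indeed, $J_1$ is tridiagonal, with zero diagonal and positive adjacent entries. Its induced action on $\bigwedge^k\mathbb C^d$ moves one index by one step without reordering the indices. The induced matrix is therefore nonnegative and irreducible, so its exponential has strictly positive entries. These entries are the $k\times k$ minors of $e^{J_1}$, a contradiction.

## APPENDIX C

**Position tails of the examples**

For $z=p+iy$ with $|y|<m$, the function $E(z)=\sqrt{m^2+z\cdot z}$ is holomorphic, and
$$\operatorname{Re}E\ge\sqrt{m^2-y^2+p^2}.\tag{C.1}$$
The wave functions below are holomorphic in this tube and have Gaussian decay in $p$. A contour shift and Plancherel's theorem give
$$\int e^{2y\cdot x}|\check\psi(x)|^2d^3x=\int|\psi(p+iy)|^2d^3p .\tag{C.2}$$
The average of $e^{2y\cdot x}$ over the sphere $|y|=\kappa$ is $\sinh(2\kappa|x|)/(2\kappa|x|)$.

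*The state (3.3).* Its components have the form $e^{-z\cdot z}(Q_1+E^3Q_2)$, with $Q_1,Q_2$ polynomial. Since $\nabla E^3=3Ez$, both $\psi$ and $\nabla\psi$ are bounded by a polynomial times $e^{-p^2}$, uniformly for $|y|<m$. Applying (C.2) to both bounds $\int(1+|x|^2)e^{2y\cdot x}|\check\psi|^2d^3x$ uniformly in $y$. Average over directions and let $|y|\to m$. The result follows from
$$(1+r^2)\,\frac{\sinh 2mr}{2mr}\ge \text{const}\cdot e^{2mr}.$$

*The state of Theorem 5.* Fix $\kappa<\kappa'<m$ and let $|y|\le\kappa'$. With $P=(E+\hat z)/m$, we have $\hat a_z=(P-1)(P+1)^{-1}$. Therefore
$$1-\hat a_z^\dagger\hat a_z=2(P^\dagger+1)^{-1}(P+P^\dagger)(P+1)^{-1}\ \ge\ \frac{4(\operatorname{Re}E-|p|)}{m\|P+1\|^2}\ \ge\ \frac{c}{(1+|p|)^3},$$
where $c>0$ depends only on $m$ and $\kappa'$, by (C.1). Also, $1-a_z\cdot a_z=2m/(E+m)$ is bounded and has positive real part. Gaussian integration now gives
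$$\iint|g_{\xi\eta}(z)|^2|\eta|^{4j}\,d\gamma(\xi)\,d\gamma(\eta)\le C\big(1-\|\hat a_z\|^2\big)^{-2j-2}\le C'(1+|p|)^{6j+6}.$$

Apply (C.2) to each product vector in the decomposition (4.3), with $\phi(z)\propto e^{-z\cdot z}$, and integrate over $\xi,\eta$. This bounds $\operatorname{Tr}(\rho\,e^{2y\cdot x})$ uniformly for $|y|=\kappa'$. Averaging over directions gives $\operatorname{Tr}(\rho\,e^{2\kappa|x|})<\infty$.
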